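\documentclass[aps,pra,nofootinbib,preprint,amsmath,amssymb,floatfix]{revtex4}

\begin{document}

\title{Viscous and holographic dark fluids on the brane: exact equivalence and the classification of rips}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study dark energy on the brane whose density is a function $F$ of the future event horizon alone. We prove that phantom viscous fluids are in one-to-one correspondence with an explicit class of such holographic laws, and give the correspondence in both directions. We then add matter and classify all future evolutions, for positive brane tension and in ordinary Friedmann cosmology. No asymptotic form of $F$ is assumed, only monotonicity at small and large distances. Integrals of the law give necessary and sufficient conditions for a Big Freeze, a Big Rip and a Little Rip, and decide whether an unboundedly growing cutoff is a true event horizon. These conditions do not depend on the matter content. A counterexample shows that this independence can fail without monotonicity, which here means that the bulk viscosity is non-negative. Exact cutoffs are obtained for the Little Rip, asymptotic de Sitter and Big Freeze brane models, together with simple laws for which every solution ends in a Little Rip.
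\end{abstract}
\maketitle
Keywords: Viscous cosmology; brane cosmology; holographic dark energy; Little Rip

Mathematics Subject Classification 2010: 83F05
\bigskip

\section{Introduction}

The holographic approach relates the density of dark energy to an infrared length, which in the model of Li \cite{Li} is the future event horizon. Nojiri and Odintsov \cite{NO1,NO2} allowed this cutoff to depend on the horizons, the Hubble parameter and their derivatives. Many dark energy models can be written in that form \cite{NOP}, and so can viscous inflation \cite{ET}. When the dark energy is phantom, the universe may end in a Big Rip or a Big Freeze (types I and III of Ref.~\cite{NOT}), in a Little Rip \cite{FLS}, or in a de Sitter state.

These scenarios also occur on the Randall--Sundrum brane \cite{RS,BDEL}, where they were studied through the equation of state (EoS) in Ref.~\cite{AEOY}. Brevik and Timoshkin \cite{BT} gave a holographic description of three such models with bulk viscosity. For each model they took a prescribed scale factor, in a universe without matter, and rewrote the conservation law in terms of a horizon and its first two derivatives. This rewriting is possible for any expansion history that has the horizon in question. It therefore does not tell us which fluids correspond to which holographic densities, or which future a given density produces.

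Several later and related works address the second question. Trivedi and Scherrer \cite{TS} showed that the Little Rip is exceptional for the Granda--Oliveros cutoff, and asked how general this is. Particular generalized cutoffs that admit it were found in Ref.~\cite{BKOTT}. For the event horizon on the brane, Zhang \cite{Zhang} showed that the Big Rip of Li's model is replaced by a de Sitter state, and Astashenok and Tepliakov \cite{AT} studied power laws numerically. The closest results concern the ordinary Friedmann universe with matter and a general horizon entropy. Yerokhin \cite{Yer} proved that the horizon has at most one maximum, and obtained de Sitter, Big Rip and Big Freeze end states from fixed points and power-law asymptotics. Suresh Kumar {\it et al.} \cite{SK} determined, for two classes of entropies and any spatial curvature, when the cutoff is really the event horizon.

In this article we answer both questions in flat space. Theorem 1 gives a one-to-one correspondence between all phantom viscous fluids and holographic laws that contain no derivatives of the horizon. Theorem 2 gives necessary and sufficient conditions for each type of future in the presence of matter. To our knowledge these conditions are new in the ordinary Friedmann universe as well. They include the borderline between the Big Rip and the de Sitter state, where the Little Rip lies and where the effect of matter is delicate. Matter cannot simply be dropped at late times, since it is known to change the fate of other holographic models \cite{BST}.

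Section II introduces the holographic model. Section III contains the equivalence theorem, and Section IV the classification. In Section V we apply both to the three brane cosmologies of Ref.~\cite{BT} and to some entropic laws. Section VI summarizes the results.

\section{The holographic dark energy}

We consider an expanding flat Friedmann--Robertson--Walker (FRW) universe with scale factor $a$, and write $H=\dot a/a$, $N=\ln a$ and $k^2=8\pi G$. The holographic density is $\rho=3c^2/(k^2L_{IR}^2)$, where $c$ is a dimensionless constant. If $t_s\le\infty$ is the time at which the evolution ends, the future event horizon is
\begin{equation}
L_f(t)=a(t)\int_t^{t_s}\frac{dt'}{a(t')}. \label{Lf}
\end{equation}
It satisfies the local equation
\begin{equation}
\dot L=HL-1. \label{loc}
\end{equation}
Every positive solution of Eq.~(\ref{loc}) obeys $d(L/a)/dt=-1/a$, or $d\ln(L/a)/dt=-1/L$. This gives the known criterion \cite{Yer,SK}
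\begin{equation}
L=L_f\quad\Longleftrightarrow\quad \lim_{t\to t_s}\frac{L}{a}=0\quad\Longleftrightarrow\quad\int^{t_s}\frac{dt}{L}=\infty. \label{crit}
\end{equation}

By Eq.~(\ref{loc}), any function of $H$ can be expressed through $L_f$ and $\dot L_f$. To obtain a correspondence that restricts the dynamics, we allow $L_{IR}$ to depend on $L_f$ only. Then
\begin{equation}
\rho=F(L_f), \label{law}
\end{equation}
and we call the positive $C^1$ function $F$ the {\it holographic law}. This class includes the entropic models, in which $F\propto S(L)/L^4$ for a horizon entropy $S$ \cite{Tsallis,Barrow}.

If $\rho_m$ is the matter density, the Friedmann equation on the brane is \cite{BDEL}
\begin{equation}
H=h(\rho+\rho_m),\qquad h(\rho)^2=\frac{k^2}{3}\rho\left(1+\frac{\rho}{2\lambda}\right), \label{fr}
\end{equation}
where $\lambda$ is the brane tension. Ordinary FRW cosmology is the case $\lambda=\infty$. The function $h$ increases for all $\rho>0$ if $\lambda>0$, and for $0<\rho<|\lambda|$ if $\lambda<0$. We shall use the notation
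\begin{equation}
B=\frac{\sqrt{6|\lambda|}}{k},\qquad u(L)=L\,h\big(F(L)\big). \label{u}
\end{equation}
Thus $u$ is the value that $HL$ takes in the absence of matter.

\section{Equivalence of viscous and holographic cosmology on the brane}

A dark fluid with bulk viscosity $\zeta$ has the EoS \cite{NO3} and the conservation law
\begin{equation}
p=\omega\rho-3H\zeta,\qquad \dot\rho+3H(\rho+p)=0. \label{eos}
\end{equation}
Let $\omega$ and $\zeta$ depend on $\rho$ and $H$. In a universe containing this fluid only, $H=h(\rho)$, and the EoS enters through the single function
\begin{equation}
g(\rho)=-(\rho+p)=3H\zeta-(1+\omega)\rho,\qquad \dot\rho=3h(\rho)g(\rho). \label{g}
\end{equation}

Fix an interval $\rho_1<\rho<\rho_2\le\infty$ on which $h$ increases. By a {\it phantom fluid} we mean a continuous positive function $g$ on this interval; its evolution ends when $\rho\to\rho_2$. We call a law {\it admissible} if it maps an interval $(L_1,L_2)$ onto $(\rho_1,\rho_2)$ and satisfies
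\begin{equation}
F'<0,\qquad u<1,\qquad \text{and}\quad \int_{L_1}\frac{dL}{1-u}=\infty\ \text{ if } L_1>0. \label{adm}
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it For either sign of the tension, phantom fluids and admissible laws are in one-to-one correspondence. The law belonging to $g$ is the inverse of the function
\begin{equation}
{\cal L}(\rho)=\int_\rho^{\rho_2}\exp\left[-\int_\rho^r\frac{ds}{3g(s)}\right]\frac{dr}{3g(r)h(r)}, \label{dir}
\end{equation}
and the fluid belonging to $F$ is given by
\begin{equation}
g\big(F(L)\big)=-\frac{LF'(L)}{3}\,\frac{1-u(L)}{u(L)}. \label{inv}
\end{equation}
Without matter, the fluid and the corresponding holographic model have the same solutions, and on each of them $\rho=F(L_f)$.}

\medskip\noindent{\it Proof.} Let $g$ be given. Along any solution $dN=d\rho/3g$ and $dt=dN/h$, so Eq.~(\ref{Lf}) becomes $L_f={\cal L}(\rho)$. Take as integration variable the number $n$ of e-folds between $\rho$ and $r$, and let $\Delta N\le\infty$ be its final value. Since $h$ increases,
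\begin{equation}
h(\rho){\cal L}(\rho)=\int_0^{\Delta N}e^{-n}\frac{h(\rho)}{h(r)}\,dn<1-e^{-\Delta N}\le1. \label{hL}
\end{equation}
Hence the horizon is finite. Differentiation of Eq.~(\ref{dir}) gives
\begin{equation}
3g\,{\cal L}'={\cal L}-1/h<0.
\end{equation}
So $F={\cal L}^{-1}$ is $C^1$, with $F'<0$ and $u<1$, and the last equation is the same as Eq.~(\ref{inv}). If $\Delta N$ is finite, it tends to zero as $\rho\to\rho_2$, and Eq.~(\ref{hL}) gives $L_1=0$. If $L_1>0$ we therefore have
\[
\infty=\Delta N=\int_{L_1}\frac{u\,dL}{L(1-u)}\le\frac1{L_1}\int_{L_1}\frac{dL}{1-u}.
\]
Thus $F$ is admissible.

Conversely, let $F$ be admissible, and define $g$ by Eq.~(\ref{inv}). It is continuous and positive. The substitution $\rho=F(L)$ transforms $\dot L=u-1$ into $\dot\rho=3hg$, so the two equations have the same solutions. On each of them $L$ decreases to $L_1$, while $a$ and $H$ increase. If $L_1=0$, then $L/a\to0$. If $L_1>0$, then $t_s=\infty$ by Eq.~(\ref{adm}), so that $a\to\infty$ and again $L/a\to0$. By Eq.~(\ref{crit}), $L=L_f$. Hence $F^{-1}$ is the function (\ref{dir}) of this $g$, and the two maps are inverse to each other. $\square$

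\medskip
If the EoS depends explicitly on time, the theorem applies to each phantom solution separately, because $\rho+p$ is a function of $\rho$ along it.

When matter is present, $H$ and $\rho$ are independent, and $\omega$ and $\zeta$ are no longer seen only in the combination $g$. The law then selects a unique viscous fluid.

\medskip\noindent{\bf Proposition 1.} {\it Let $\lambda>0$, $F'<0$ and $L=F^{-1}(\rho)$. A separately conserved fluid with pressure $p(\rho,H)$ satisfies Eq.~(\ref{loc}) for every matter density if and only if, for $H\ge h(\rho)$, it has the form (\ref{eos}) with}
\begin{equation}
\omega=-1-\frac{LF'(L)}{3F(L)},\qquad \zeta=-\frac{F'(L)}{9H^2}. \label{uni}
\end{equation}

\noindent{\it Proof.} Since $\dot\rho=F'\dot L$, Eq.~(\ref{loc}) holds at a given instant if and only if
\begin{equation}
\rho+p=\frac{F'(L)\,(1-HL)}{3H}, \label{rp}
\end{equation}
which is Eq.~(\ref{uni}). Every pair $(\rho,H)$ with $H\ge h(\rho)$ is an initial state for some $\rho_m\ge0$. $\square$

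\medskip
Equation (\ref{rp}) is the familiar holographic EoS \cite{Li,Yer}. Read as in Eq.~(\ref{uni}), it says that the viscosity is non-negative exactly where the law is non-increasing. It also shows that a fluid with $\omega=\omega(\rho)$ and $\zeta\propto H^n$, $n>0$, as used in Ref.~\cite{BT}, is not described by one and the same law for all matter densities. The extension of the law to a universe with matter is the fluid (\ref{uni}).

\section{The future of the holographic brane universe with matter}

In this section $0<\lambda\le\infty$. The matter is separately conserved and obeys the strong energy condition, as dust and radiation do. Thus either $\rho_m\equiv0$, or $\rho_m(N)$ is a positive $C^1$ function with
\begin{equation}
\frac{d\rho_m}{dN}\le-2\rho_m. \label{sec}
\end{equation}
The law is defined for all $L>0$, and we assume that
\begin{enumerate}
\item[(i)] $F$ is non-increasing for small $L$, and $F\to\infty$ as $L\to0$;
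\item[(ii)] $F$ is monotonic, in either direction, for large $L$.
\end{enumerate}
With $U=HL=L\,h(F(L)+\rho_m)$, Eq.~(\ref{loc}) becomes
\begin{equation}
\dot L=U-1,\qquad \dot N=\frac{U}{L},\qquad \frac{dL}{dN}=L-\frac{1}{h(F(L)+\rho_m(N))}. \label{sys}
\end{equation}
We put $N=0$ and $L=L_0$ at the present time.

\subsection{Classification}

We introduce three integrals, which contain the law but not the matter:
\begin{equation}
I_a=\int_0^\ell\frac{u\,dL}{L},\qquad I_t=\int_0^\ell\frac{dL}{1-u},\qquad I_\infty=\int^\infty\frac{dL}{L(1+u)}. \label{I}
\end{equation}

\medskip\noindent{\bf Theorem 2.} {\it Every solution of Eq.~(\ref{sys}), continued as far as possible into the future, belongs to exactly one of the following classes.

{\rm (A)} $L\to0$. Then $u<1$ on some interval $(0,\ell]$, $L$ is the event horizon, and $H$, $\rho$ and $-p$ tend to infinity. The end state is
\begin{itemize}
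\item a Big Freeze ($t_s<\infty$, $a$ bounded) if and only if $I_a<\infty$;
\item a Big Rip ($t_s<\infty$, $a\to\infty$) if and only if $I_a=\infty$ and $I_t<\infty$;
\item a Little Rip ($t_s=\infty$, $a\to\infty$) if and only if $I_t=\infty$.
\end{itemize}
Conversely, if $u<1$ on some interval $(0,\ell]$, all solutions with sufficiently small $L_0$ are in this class.

{\rm (B)} $L\to L_*$ with $0<L_*<\infty$. Then $u(L_*)=1$, $L$ is the event horizon, $t_s=\infty$, and the universe approaches a de Sitter state with $H=1/L_*$.

{\rm (C)} $L\to\infty$. Then $L$ is the event horizon if and only if $I_\infty=\infty$. In that case $t_s=\infty$ and $H\to0$.}

\subsection{Proof of Theorem 2}

{\it Step 1: the limit of $L$ exists.} If $\rho_m\equiv0$, the equation for $L(N)$ is autonomous, so $L$ is constant or $dL/dN$ never vanishes. If $\rho_m>0$, we use the argument of Ref.~\cite{Yer}. Where $dL/dN=0$, Eq.~(\ref{sys}) gives
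\[
\frac{d^2L}{dN^2}=\frac{h'}{h^2}\,\frac{d\rho_m}{dN}<0.
\]
Every critical point is a strict maximum, so there is at most one. In both cases $L$ has a limit in $[0,\infty]$, and once $dL/dN$ is negative it stays negative.

Equation (\ref{sys}) also gives $L\le L_0e^N$, and it is regular for $L>0$. A solution can therefore end at finite $N$ only if $L\to0$. In classes (B) and (C) we have $N\to\infty$ and $\rho_m\to0$.

\medskip
{\it Step 2: class (B).} Here $dL/dN\to L_*-1/h(F(L_*))$. This limit must vanish, so $u(L_*)=1$ and $H\to1/L_*$. It follows that $t_s=\infty$ and $L/a\to0$.

\medskip
{\it Step 3: class (A), the scale factor.} Since $L\to0$ and $a$ increases, $L=L_f$. Choose $\ell$ so small that $F$ is non-increasing on $(0,\ell]$ and the solution passes through this whole interval with $\dot L<0$. On it $u\le U<1$. Assumption (i) gives $\rho\to\infty$ and $H\to\infty$, and Eq.~(\ref{rp}) gives $p\le-\rho$.

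In this step and the next we count $N$ from the moment when the descending solution has $L=\ell$. Let $C$ be the value of $\rho_m/\rho$ at that moment. The function $h(\rho)/\rho$ decreases, so $U\le u(1+\rho_m/F)$. With Eq.~(\ref{sec}) this gives
\begin{equation}
0\le U-u\le Cu\,e^{-2N}. \label{pert}
\end{equation}
Since $u/L=h(F(L))$ is non-increasing, we also have
\begin{equation}
u(L')\ge\frac{L'}{L}\,u(L),\qquad 0<L'\le L\le\ell. \label{mono}
\end{equation}
The remaining time and the remaining number of e-folds are
\begin{equation}
T=\int_0^\ell\frac{dL}{1-U}\ge I_t,\qquad \Delta N=\int_0^\ell\frac{U\,dL}{L(1-U)}\ge I_a. \label{TN}
\end{equation}

Suppose that $I_a<\infty$. By Eq.~(\ref{mono}), $u(L)\le\int_0^Lu\,dL'/L'$, which tends to zero with $L$. Hence $U\le(1+C)u\to0$, and $T$, $\Delta N$ and $I_t$ are all finite. This is the Big Freeze. If $I_a=\infty$, then $a\to\infty$ by Eq.~(\ref{TN}).

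\medskip
{\it Step 4: class (A), the remaining time.} The three alternatives in (A) now follow from the estimate
\begin{equation}
I_t\le T\le 6I_t+2\ell\,\ln\max(1,4C). \label{key}
\end{equation}
The lower bound is Eq.~(\ref{TN}). The upper bound is not immediate, because $1-u$ may be smaller than the matter correction $U-u$. The horizon then stalls until the matter has been diluted. We show that each such delay is controlled by the part of $I_t$ that comes from nearby values of $L$.

Call an instant {\it free} if $U-u\le(1-u)/2$, and {\it stalled} otherwise. At free instants $1-U\ge(1-u)/2$, so their total duration is at most $2I_t$. At a stalled instant $U>1/2$, and by Eq.~(\ref{pert})
\begin{equation}
\epsilon\equiv1-u(L)<2Ce^{-2N}. \label{stall}
\end{equation}
Put
\[
\ell_j=2^{-j}\ell,\qquad \tau_j=\int_{\ell_{j+2}}^{\ell_j}\frac{dL}{1-u},\qquad j=0,1,2,\dots,
\]
so that $\sum_j\tau_j\le2I_t$. Consider a stalled instant with $\ell_{j+1}<L\le\ell_j$. For $0\le s\le1/2$ the point $L'=L(1-s)$ lies in $[\ell_{j+2},\ell_j]$, and Eq.~(\ref{mono}) gives $1-u(L')\le\epsilon+s$. Using Eq.~(\ref{stall}), we find
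\begin{equation}
\tau_j\ge L\int_0^{1/2}\frac{ds}{\epsilon+s}\ge\frac{\ell_j}{2}\ln\left(1+\frac1{2\epsilon}\right)\ge\ell_j\left(N-\frac12\ln4C\right).
\end{equation}
All stalled instants in this range of $L$ therefore satisfy
\[
0\le N\le\frac{\tau_j}{\ell_j}+\frac12\ln\max(1,4C).
\]
At these instants $dt=L\,dN/U\le2\ell_j\,dN$, so their duration is at most $2\tau_j+\ell_j\ln\max(1,4C)$. Summing over $j$ and adding the free instants, we obtain Eq.~(\ref{key}).

\medskip
{\it Step 5: existence in class (A).} Let $u<1$ on $(0,\ell]$. Choose $N_1\ge0$ so large that $U<1$ at $L=\ell$, $N=N_1$; if there is no matter, take $N_1=0$. By Step 1 the solution through this point decreases from then on. By Step 2 it has no positive limit, so $L\to0$. If $N_1>0$, it extends back to $N=0$, because
\[
-\frac{1}{h(\rho_m(N_1))}\le\frac{dL}{dN}\le L
\]
on $[0,N_1]$. Solutions do not cross, so all those with smaller $L_0$ also have $L\to0$.

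\medskip
{\it Step 6: class (C).} Eventually $U>1$. By Eq.~(\ref{crit}), $L=L_f$ if and only if the integral
\[
J=\int^\infty\frac{dL}{L(U-1)}
\]
diverges. If $F$ does not tend to zero at infinity, assumption (ii) gives $U\ge u\ge{\rm const}\cdot L$ with a positive constant. Then both $J$ and $I_\infty$ converge.

Otherwise $F$ is eventually non-increasing and tends to zero. Then $H\to0$ and $t_s=\infty$. The function $h^2$ has a bounded derivative on bounded intervals, so
\begin{equation}
0\le U^2-u^2\le{\rm const}\cdot\rho_mL^2. \label{large}
\end{equation}
The right-hand side is bounded, by Eq.~(\ref{sec}) and $L\le L_0e^N$. Hence $U\le u+{\rm const}$, and $I_\infty=\infty$ implies $J=\infty$.

Suppose instead that $I_\infty<\infty$. Since $u/L$ is non-increasing, $u\le2u(L)$ on $[L,2L]$, and this interval contributes at least $\ln2/(1+2u(L))$ to $I_\infty$. These contributions must tend to zero, so $u\to\infty$. Eventually $U-1\ge(1+u)/2$, and $J<\infty$. $\square$

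\subsection{Consequences}

The conditions become simple in terms of the density $\rho_c(L)$ at which $L$ is the Hubble radius. For finite $\lambda$,
\begin{equation}
\rho_c(L)=\sqrt{\lambda^2+B^2/L^2}-\lambda=\frac BL-\lambda+O(L), \label{rc}
\end{equation}
while $\rho_c=3/(k^2L^2)$ for $\lambda=\infty$.

\medskip\noindent{\bf Corollary.} {\it Solutions with $L=L_f$ and $H\to\infty$ exist if and only if $F<\rho_c$ for all small $L$. On the brane they end in
\begin{equation}
\text{a Big Freeze if }\int_0F\,dL<\infty,\qquad \text{a Little Rip if }\int_0\frac{dL}{L(\rho_c-F)}=\infty, \label{cor}
\end{equation}
and in a Big Rip otherwise. For $\lambda=\infty$ the two integrands are replaced by $\sqrt F$ and $1/[L^2(\rho_c-F)]$. In a family of laws $sF$, $s>0$, at most one member has a Little Rip.}

\medskip\noindent{\it Proof.} The condition $u<1$ is the same as $F<\rho_c$. On the brane $u/L=h(F)\sim F/B$ as $L\to0$, and
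\[
1-u^2=\frac{L^2}{B^2}(\rho_c-F)(\rho_c+F+2\lambda).
\]
For $L\le B/\lambda$ the last factor lies between $B/L$ and $4B/L$. Together with $1<1+u<2$, this gives Eq.~(\ref{cor}). For $\lambda=\infty$ we use $u^2=k^2L^2F/3$ instead. Finally, $u<1$ and $I_t=\infty$ require $\limsup_{L\to0}u=1$. This means $\limsup LF=B$ on the brane and $\limsup L^2F=3/k^2$ for $\lambda=\infty$, which can hold for only one normalization of $F$. $\square$

\medskip
The last statement answers the question of Ref.~\cite{TS} for the event horizon: a Little Rip requires the overall constant of the law to be tuned. On the brane nothing else needs tuning, since every law satisfying (i) with $F=B/L-\Lambda+o(1)$ and $\Lambda>\lambda$ has a Little Rip. The leading term corresponds to $S\propto L^3$, the area law in five dimensions.

Class (C) completes, in flat space, the test of Ref.~\cite{SK}. That test accepts growing solutions when $S/L^2$ is bounded, and rejects them when $S/L^2$ increases and $\int^\infty dL/\sqrt S<\infty$. The condition $I_\infty=\infty$ also decides the intermediate cases. For example, if $S\propto L^2(\ln L)^q$ at large $L$, a growing solution is the event horizon exactly when $q\le2$.

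The monotonicity in assumption (i), that is, the sign of the viscosity (\ref{uni}), cannot be omitted.

\medskip\noindent{\bf Proposition 2.} {\it For any given $\rho_m(N)>0$ there is a non-monotonic law whose solutions with $L\to0$ end in a Big Rip without matter, and in a Little Rip with this matter.}

\medskip\noindent{\it Proof.} Any positive $C^1$ function $u$ defines a law $F=h^{-1}(u/L)$. Take $u=1/2$, except for one smooth bump around each point $\ell_j=2^{-j}\ell$, $j\ge1$. The bump has width $\epsilon_j\ell_j$ and maximum $u(\ell_j)=1-\epsilon_j$, where $0<\epsilon_j<1/2$. Then $I_a=\infty$ and $I_t\le3\ell$. Without matter $T=I_t$, so the end state is a Big Rip.

As $\epsilon_j\to0$ we have $F(\ell_j)\to\rho_c(\ell_j)$. We can therefore choose $\epsilon_j$ so small that $F(\ell_j)+\rho_m(N_j)>\rho_c(\ell_j)$, where $N_j=j2^j$. With matter, $U>1$ at $L=\ell_j$ for all $N\le N_j$, and a solution can descend through $\ell_j$ only when $N>N_j$. Solutions with $L\to0$ exist by Step 5, which does not use monotonicity. During the descent $dt\ge L\,dN$. If it begins at $N=N_d$, then $t_s\ge\ell_j(N_j-N_d)$ for all large $j$, when $t$ is counted from the present. The right-hand side tends to infinity, and $H\ge1/(2L)\to\infty$. $\square$

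\section{Holographic description of rip brane models}

We now find the laws behind the three types of scale factor considered in Refs.~\cite{AEOY,BT}. In each case $g_0>0$ is a constant, and we write
\begin{equation}
b=\frac{|\lambda|}{3g_0},\qquad \nu=\frac{3g_0}{B}.
\end{equation}
The solutions without matter follow from $dN=d\rho/3g$ and $dt=dN/h$.

\subsection{Little Rip case}

Let $\lambda>0$ and $g=g_0$. With $\theta=\nu t$,
\begin{equation}
\rho=\lambda(\cosh\theta-1),\qquad H=\frac\lambda B\sinh\theta,\qquad a\propto e^{b\cosh\theta}.
\end{equation}
Equation (\ref{dir}) gives the law in the form
\begin{equation}
L=B\int_0^\infty\frac{e^{-n}\,dn}{\sqrt{(\rho+\lambda+3g_0n)^2-\lambda^2}}=\frac{e^{b\cosh\theta}}{\nu}\int_\theta^\infty e^{-b\cosh s}\,ds. \label{LR}
\end{equation}
For large $x=\rho+\lambda$ the first integral is $L=B/x-3Bg_0/x^2+O(x^{-3})$. Hence
\begin{equation}
F(L)=\frac BL-\lambda-3g_0+O(L).
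\end{equation}
Thus $\rho_c-F\to3g_0$. By the Corollary, solutions with $L\to0$ still end in a Little Rip when matter is added.

Two points differ from Ref.~\cite{BT}. Equation (\ref{LR}) replaces the expression printed there in terms of exponential integrals, which for $b\ne1$ does not approach $1/H$. Also, the EoS with constant $\omega$ and $\zeta=3\tau H$ that is used there has $g\sim9\tau\rho^2/B^2$ at large $\rho$. Then $\int^\infty d\rho/g$ converges, and the diverging solutions of that fluid end in a Big Freeze.

\subsection{Asymptotic de Sitter regime}

Let $\lambda<0$ and $g=g_0(1-\rho/|\lambda|)^2$ for $0<\rho<|\lambda|$. With $\sinh\theta=\nu t$,
\begin{equation}
\rho=|\lambda|\left(1-\frac1{\cosh\theta}\right),\qquad H=\frac{|\lambda|}{B}\tanh\theta,\qquad a\propto e^{b\sqrt{1+\nu^2t^2}},
\end{equation}
and the law is determined by
\begin{equation}
L=\frac{e^{b\cosh\theta}}{\nu}\int_\theta^\infty e^{-b\cosh s}\cosh s\,ds.
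\end{equation}
The horizon decreases to $L_1=B/|\lambda|$, with $L/L_1-1\simeq1/(2\cosh^2\theta)$. Near this point
\begin{equation}
F(L)\simeq|\lambda|\left[1-\sqrt{2(L/L_1-1)}\right].
\end{equation}
This is the case $L_1>0$ of Theorem 1.

\subsection{Big Freeze singularity}

Let $\lambda>0$ and $g=g_0(1+\rho/\lambda)^2$. With $\sin\theta=\nu t$ and $0<\theta<\pi/2$,
\begin{equation}
\rho=\lambda\left(\frac1{\cos\theta}-1\right),\qquad H=\frac\lambda B\tan\theta,\qquad a\propto e^{-b\sqrt{1-\nu^2t^2}}.
\end{equation}
The law is determined by
\begin{equation}
L=\frac{e^{-b\cos\theta}}{\nu}\int_\theta^{\pi/2}e^{b\cos s}\cos s\,ds.
\end{equation}
As $\theta\to\pi/2$ we have $L\simeq\cos^2\theta/(2\nu)$, so that
\begin{equation}
F(L)\simeq\frac{\lambda}{\sqrt{2\nu L}}.
\end{equation}
This is integrable at $L=0$, and the Big Freeze persists in the presence of matter. The particle horizon, used for this model in Ref.~\cite{BT}, grows during the expansion. No decreasing function of it can give the growing density.

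\subsection{Entropic laws}

Consider first $F=AL^{2\delta-4}$ with $\delta<2$. This covers Li's model ($\delta=1$) and the Tsallis and Barrow models \cite{Tsallis,Barrow}. On a brane of positive tension,
\begin{equation}
u^2=\frac{k^2A}{3}L^{2\delta-2}+\frac{A^2}{B^2}L^{4\delta-6}.
\end{equation}
Theorem 2 gives the following.
\begin{itemize}
\item For $\delta<3/2$, $u\to\infty$ as $L\to0$. No solution with $L=L_f$ has a rip or a freeze.
\item For $\delta=3/2$ and $A<B$, solutions with $L\to0$ end in a Big Rip. For $A\ge B$ we have $u>1$ everywhere and $I_\infty<\infty$, so there is no solution with $L=L_f$.
\item For $3/2<\delta<2$, solutions with $L\to0$ end in a Big Freeze.
\end{itemize}
The first item extends the result of Ref.~\cite{Zhang} for $\delta=1$. The list corrects the numerical findings of Ref.~\cite{AT}, where a Big Rip was reported for $1<\delta<3/2$ and a Big Freeze for $\delta=3/2$.

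No pure power gives a Little Rip, but simple laws do. In the next two examples the matter consists of dust and radiation, so that $\rho_mL^2\le{\rm const}\cdot e^{-N}$. By Eq.~(\ref{large}), class (C) is then empty whenever $\limsup_{L\to\infty}u<1$.

On the brane, take the law
\begin{equation}
F(L)=\frac{3c^2}{k^2L(L+L_r)},\qquad 0<c<1,
\end{equation}
which is Li's law for $L\gg L_r$ and has $S\propto L^3$ for $L\ll L_r$. With $L_c=3c^2/(k^2B)$,
\begin{equation}
u^2=\frac{L_c^2}{(L+L_r)^2}+\frac{c^2L}{L+L_r}.
\end{equation}
If $L_r<L_c$, then $u>1$ near $L=0$, and every solution approaches a de Sitter state. If $L_r\ge L_c$, then $u<1$ for all $L>0$, and every solution is in class (A). For $L_r>L_c$ it ends in a Big Rip. For $L_r=L_c$ we have $1-u\simeq(1-c^2/2)L/L_r$, so every solution ends in a Little Rip.

In the ordinary FRW universe, take the R\'enyi entropy in the form used in Ref.~\cite{SK}, for which
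\begin{equation}
u^2=c^2\,\frac{\ln(1+\beta L^2)}{\beta L^2},\qquad \beta>0.
\end{equation}
For $c=1$ we have $u<1$ everywhere and $1-u\simeq\beta L^2/4$. Every solution therefore ends in a Little Rip. Since $U-u=o(L^2)$, we find $L\simeq4/(\beta t)$ and $H\simeq\beta t/4$. This linear growth of $H$ is that of the little sibling of the Big Rip \cite{LSBR}.

\section{Conclusion}

We have shown that every phantom viscous fluid on the brane, in the range where $H$ increases with the density, is equivalent to exactly one holographic law $\rho=F(L_f)$, and we have characterized the laws that arise. In the presence of matter a decreasing law is again a viscous fluid, with $\zeta=-F'/(9H^2)$.

For positive tension and in the ordinary FRW universe we have classified all future evolutions. Matter can influence which of the classes (A), (B) and (C) a solution enters. Within class (A), the choice between a Big Freeze, a Big Rip and a Little Rip is fixed by the law alone, provided that the viscosity is non-negative at small $L$. A Little Rip can occur for at most one normalization of a given law.

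\bigskip

These results concern the flat homogeneous background with separately conserved components. Spatial curvature, interactions in the dark sector and negative tension with matter are not covered, and we have made no comparison with observations. The tests in class (A) involve only the behavior of $F$ as $L\to0$. Laws that differ only far below the present horizon size, such as the brane family of Section V\,D with small $L_r$, can thus have nearly the same observed history and different fates.

\end{document}
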